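\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{Low-Energy Distributed MIS without Shattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two main theorems of Ghaffari and Portmann on computing a maximal independent set (MIS) in the \congest model when nodes may sleep. Both follow from one randomized algorithm with a parameter $k$. It takes $O(k\log^{1+1/k} n)$ rounds and keeps each node awake in $O(k\log\log n)$ of them.

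Setting $k=1$ gives their first theorem: time $O(\log^2 n)$ and energy $O(\log\log n)$. Setting $k\approx\log\log n$ gives time $O(\log n\cdot\log\log n)$ and energy $O(\log^2\log n)$, which is their second theorem with a $\log^* n$ factor removed from the time. The algorithm consists of two variants of Luby's algorithm. It needs no shattering, clustering, spanning trees or degree estimation, and the only outside result used in its analysis is a Chernoff bound.
\end{abstract}

\section{Introduction and Related Work}

The classical algorithms of Luby~\cite{Lub86} and of Alon, Babai, and Itai~\cite{ABI86} find a maximal independent set (MIS) of an $n$-node network in $O(\log n)$ rounds. They may keep a node busy in all of these rounds, which is costly if the node runs on a battery. Ghaffari and Portmann~\cite{GP23} showed that, at a modest cost in time, every node can sleep in all but $\mathrm{poly}(\log\log n)$ rounds. This paper gives a simpler proof of their results, and the proof also yields somewhat better bounds.

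\subsection{Setup}

\paragraph{Distributed Model}
We use the \congest model, as in~\cite{GP23}. The nodes of an $n$-node graph have private random bits and communicate in synchronous rounds, by messages of $O(\log n)$ bits along the edges. They share an upper bound $N$ with $n\le N\le n^{O(1)}$, and we may assume $N\ge16$. Each node must find out whether it belongs to the output set. Logarithms are in base $2$. \emph{With high probability} means with probability at least $1-n^{-c}$, for a constant $c$ that we may choose freely.

\paragraph{Time and Energy Complexities}
A node may go to sleep until a round of its choice. In the meantime it does nothing, it cannot be woken, and messages sent to it are lost. The \emph{time complexity} counts all rounds. The \emph{energy complexity}, also known as awake complexity, is the largest number of rounds in which any single node is awake.

\subsection{Prior Work}

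Chatterjee, Gmyr, and Pandurangan~\cite{CGP20} computed an MIS with constant energy on average over the nodes. For the worst-case measure, Barenboim and Maimon~\cite{BM21} obtained energy $O(\log\Delta+\log^* n)$ and time $O(\Delta^2+\log^* n)$ on graphs of maximum degree $\Delta$. They color the graph and visit the color classes along a binary tree schedule. Dufoulon, Moses Jr., and Pandurangan~\cite{DMP23} reached energy $O(\log\log n)$ on general graphs, in time $O(\log^7 n\cdot\log\log n)$. They simulate the random greedy algorithm in batches that break into small components, and build a spanning tree of each component.

The closest work is that of Ghaffari and Portmann~\cite{GP23}. Their Theorem~1.1 gives time $O(\log^2 n)$ with energy $O(\log\log n)$. Their Theorem~1.2 gives time $O(\log n\cdot\log\log n\cdot\log^* n)$ with energy $O(\log^2\log n)$. Each theorem has its own procedure for making the degrees polylogarithmic, and the second procedure relies on sampled degree estimates. Both algorithms then shatter and cluster the graph using~\cite{Gha16,Gha19}. They merge the clusters in the manner of Bor\r{u}vka, with the help of Linial's coloring and a maximal matching. Finally, they use the resulting trees to select one of many parallel runs of another MIS algorithm. We know of no simpler proof of either theorem.

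\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every integer $k$ with $1\le k\le\log N$, there is a randomized \congest algorithm with time complexity $O(k\log^{1+1/k}n)$ and energy complexity $O(k\log\log n)$ that computes an independent set. With high probability, this set is maximal. The two complexity bounds and the independence hold in every execution, and the hidden constants do not depend on $k$.
\end{theorem}

Taking $k=1$ and $k=\lceil\log\log N\rceil$ gives Theorems~1.1 and~1.2 of~\cite{GP23}, the latter with a smaller time bound.

\begin{corollary}\label{cor:both}
With high probability, an MIS can be computed in the \congest model
\begin{enumerate}
\item in time $O(\log^2 n)$ with energy $O(\log\log n)$, and
\item in time $O(\log n\cdot\log\log n)$ with energy $O(\log^2\log n)$.
\end{enumerate}
\end{corollary}

A large constant $k$ also improves the first bound: energy $O(\log\log n)$ is possible in time $O(\log^{1+\varepsilon}n)$, for every fixed $\varepsilon>0$.

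\paragraph{Method and Credit}
It costs a node $O(\log\log n)$ energy to take part in one step of Luby's algorithm, because it must first learn whether a neighbor has been selected while it slept. The difficulty is that the node may pay this price and then lose a conflict. Two observations make the proof short.

First, when degrees are large, we resolve conflicts by random priorities. The analysis of this rule does not depend on the maximum degree, and the nodes need no information about their own degrees. One lemma therefore replaces both degree reductions of~\cite{GP23}.

Second, when degrees are small, conflicts can be detected \emph{before} the price is paid. A node's coin flips for $\Theta(\log n)$ steps fit into $O(1)$ messages. Neighbors exchange them in advance, and each node wakes up only for its first conflict-free step. After that step it is certain to be finished, so it pays only once. This replaces the shattering and everything that follows it.

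Several ingredients are borrowed. From~\cite{GP23} we take the ideas of letting a node try only once, of bounding the number of unsuccessful neighbors by a Chernoff bound, and of iterating a polynomial drop in the degree. The schedule in Lemma~\ref{lem:sweep} is the binary tree schedule of~\cite{BM21,DMP23,GP23}, written recursively as in~\cite{CGP20}. Random priorities go back to Luby~\cite{Lub86}, and Lemmas~\ref{lem:hit} and~\ref{lem:heavy} adapt their analysis by M\'etivier, Robson, Saheb-Djahromi, and Zemmari~\cite{MRSZ11}. Lemma~\ref{lem:halve} is the usual degree-halving calculation for Luby's algorithm with uniform marking probabilities. Exchanging many trials at once is in the spirit of the multi-trials of Schneider and Wattenhofer~\cite{SW10} and the parallel one-bit executions of Ghaffari~\cite{Gha19}. Waking only for the first successful coin flip also appears in work of Ji, Pai, and Pemmaraju~\cite{JPP26} on dominating sets.

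\section{The Algorithm}

The algorithm grows an independent set $S$, which starts out empty. A node is \emph{decided} once it or one of its neighbors is in $S$. The undecided nodes induce the \emph{residual graph}. Phase~I makes the degrees of this graph polylogarithmic, and Phase~II decides all remaining nodes.

Fix $T=\lceil C\log N\rceil$ for a large constant $C$. Each bad event below has probability at most $N^2(15/16)^T$, and there are $O(N^2)$ of them in total. Hence, with high probability, none occurs.

Both phases are built from \emph{sweeps}. Before a sweep with $L$ slots, each undecided node $v$ chooses a priority and at most one slot $\tau_v\in\{1,\dots,L\}$. The slots are then processed in order. The \emph{candidates} of slot $t$ are the nodes with $\tau_v=t$ that are still undecided. A candidate joins $S$ if its priority is strictly smaller than that of every adjacent candidate. This keeps $S$ independent, whatever the choices are. We first analyze sweeps as if nobody slept. Lemma~\ref{lem:sweep} then implements them with little energy.

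\subsection{Phase I}

Phase~I consists of $k$ applications of the following lemma.

\begin{lemma}\label{lem:reduce}
For every $D\ge1$ and every integer $1\le s\le T$, there is a procedure with time complexity $O(s\log n)$ and energy complexity $O(\log\log n)$ that has the following guarantee. If the residual graph has maximum degree at most $D$ beforehand, then with high probability it has maximum degree at most $12sT\cdot D^{1/s}$ afterwards.
\end{lemma}

\paragraph{Algorithm}
Let $q_j=D^{j/s-1}$ for $j=0,\dots,s$. We perform one sweep, made of $s$ iterations of $2T$ slots each. For each slot of iteration $j\in\{1,\dots,s\}$, each node marks itself with probability $q_j$ and draws a uniform priority from $\{1,\dots,N^3\}$. These choices are independent and are all made in advance. Node $v$ lets $\tau_v$ be the first slot in which it is marked, and uses the priority drawn for that slot. Since $q_s=1$, every node gets a slot.

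\paragraph{Analysis}
At any point of the sweep, call a node \emph{fresh} if it is undecided and was not marked in any slot processed so far. Let $F(v)$ be the set of fresh neighbors of $v$, and let $d(v)=|F(v)|$. During iteration $j$, call $v$ \emph{heavy} if it is undecided and $d(v)\ge1/q_j$. A heavy node need not be fresh. All of this depends only on the random choices for past slots, and the candidates of the next slot are exactly the fresh nodes marked in it.

\begin{lemma}\label{lem:hit}
Conditioned on the choices for all past slots, a heavy node $v$ becomes decided in the next slot with probability at least
\[
\frac12\sum_{u\in F(v)}\frac1{d(u)+d(v)}.
\]
\end{lemma}

\begin{proof}
Fix $u\in F(v)$ and let $W=F(u)\cup F(v)$. Then $u\in W$ and $1/q_j\le|W|\le d(u)+d(v)$. The probability that $W$ contains a candidate and all priorities in $W$ are distinct is at least
\[
1-(1-q_j)^{|W|}-\binom N2N^{-3}\ \ge\ 1-\frac1e-\frac1{2N}\ \ge\ \frac12 .
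\]
Let $\mathcal E_u$ be the event that $u$ is a candidate whose priority is strictly smaller than that of every other candidate in $W$. By symmetry among the nodes of $W$, we have $\Pr[\mathcal E_u]\ge1/(2|W|)$. If $\mathcal E_u$ occurs, then $u$ joins $S$ and $v$ becomes decided. The events $\mathcal E_u$ for $u\in F(v)$ are disjoint, since $\mathcal E_u$ makes $u$ the unique candidate of least priority in $F(v)$. Summing their probabilities proves the lemma.
\end{proof}

\begin{lemma}\label{lem:heavy}
With high probability, every node that is undecided at the end of iteration $j$ has fewer than $1/q_j$ fresh neighbors.
\end{lemma}

\begin{proof}
Within the iteration, the values $d(v)$, the set of fresh nodes and the set of heavy nodes can only shrink. Let $H$ be the set of nodes that are both fresh and heavy, and let $\Phi=\sum_{v\in H}d(v)\le N^2$. A node that becomes decided leaves $H$. So by Lemma~\ref{lem:hit}, the expected decrease of $\Phi$ in one slot is at least
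\[
\frac12\sum_{v\in H}\ \sum_{u\in F(v)}\frac{d(v)}{d(u)+d(v)} .
\]
The double sum has $\Phi$ terms. If $u\notin H$, then $d(u)<1/q_j\le d(v)$, and the term of $(v,u)$ exceeds $1/2$. If $u\in H$, then the term of $(u,v)$ is present too, and the two terms add up to $1$. Thus the expected decrease is at least $\Phi/4$. After the first $T$ slots we have $\E[\Phi]\le N^2(3/4)^T$, so by Markov's inequality $H$ is empty with high probability.

Suppose that it is. From then on, a heavy node $v$ satisfies $d(u)<d(v)$ for all $u\in F(v)$. By Lemma~\ref{lem:hit}, it becomes decided with probability at least $1/4$ in each slot. The probability that it stays heavy through the other $T$ slots is therefore at most $(3/4)^T$. A union bound over $v$ completes the proof.
\end{proof}

\paragraph{Low Energy Complexity}
To execute a sweep, a node only has to know, when its slot comes, whether a neighbor has already joined $S$.

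\begin{lemma}\label{lem:sweep}
A sweep with $L$ slots can be executed in $2L$ rounds, after which every node knows whether it is decided. A node with a slot is awake in at most $\lceil\log L\rceil+2$ rounds, and a node without a slot in one round.
\end{lemma}

\begin{proof}
We process an interval $J$ of slots recursively, starting with $J=\{1,\dots,L\}$. If $J=\{t\}$, we spend one round. In it, the nodes with $\tau_v=t$ that have not heard of a neighbor in $S$ exchange their priorities and apply the joining rule. Otherwise, we split $J$ as evenly as possible and process the first half. We then spend one round in which all nodes with $\tau_v\in J$ are awake, and those in $S$ announce it. Then we process the second half. The sweep ends with one more announcement round, attended by all nodes that were undecided at its start.

Let $u$ and $v$ be neighbors with $\tau_u<\tau_v$. Some interval of the recursion has $\tau_u$ in its first half and $\tau_v$ in its second half. Both nodes attend its announcement round, which lies between their slots. By induction on $t$, the nodes that compete in slot $t$ are therefore exactly its candidates.

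The recursion takes $2L-1$ rounds on a fixed timetable. A node $v$ with a slot attends only the final round and the rounds of the at most $\lceil\log L\rceil+1$ intervals that contain $\tau_v$.
\end{proof}

Decided nodes terminate at the end of each sweep, so the nodes that continue are exactly those of the residual graph.

\paragraph{Wrap-Up}
It remains to count the neighbors that used their slot without success.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
The time and energy bounds follow from Lemma~\ref{lem:sweep} with $L=2sT=O(\log^2 n)$.

Let $R=12TD^{1/s}$. At the start of iteration $j$, every undecided node $v$ has at most $1/q_{j-1}$ fresh neighbors. This holds by assumption for $j=1$, and with high probability by Lemma~\ref{lem:heavy} for $j>1$. Condition on such a history, and let $X_{v,j}$ be the number of these neighbors that are marked in some slot of iteration $j$. It is a sum of independent indicators, and
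\[
\E[X_{v,j}]\le 2Tq_j/q_{j-1}=R/6 .
\]
For any sum $X$ of independent indicators and any $R\ge6\E[X]$, the Chernoff bound gives $\Pr[X\ge R]\le2^{-R}$~\cite[Theorem~4.4]{MU05}. Since $R\ge T$, with high probability $X_{v,j}<R$ for all $v$ and $j$.

Now let $u$ and $v$ be neighbors that are both undecided after the sweep, and let $j$ be the iteration that contains $\tau_u$. Then $u$ was fresh at the start of iteration $j$ and was marked in it, so $X_{v,j}$ counts $u$. Hence the degree of $v$ in the residual graph is at most $\sum_jX_{v,j}\le sR$.
\end{proof}

\subsection{Phase II}

Once the degrees are polylogarithmic, only $O(\log\log n)$ halvings of the degree remain. We can then afford to wake all undecided nodes for each halving.

\begin{lemma}\label{lem:finish}
For every $2\le D\le N^{O(1)}$, there is a procedure with time complexity $O(\log D\cdot\log n)$ and energy complexity $O(\log D+\log\log n)$ that has the following guarantee. If the residual graph has maximum degree at most $D$ beforehand, then with high probability $S$ is a maximal independent set afterwards.
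\end{lemma}

\paragraph{Algorithm}
We perform one iteration for each of the values $\Delta=D,D/2,D/4,\dots$ that is at least $1$. Let $G'$ be the residual graph at the start of the iteration.
\begin{enumerate}
\item Each node of $G'$ marks itself in each of $T$ slots, independently with probability $p=1/(4\Delta)$. It sends this vector of $T$ bits to its neighbors.
\item Call a slot \emph{free} for $v$ if $v$ is marked in it and no neighbor of $v$ in $G'$ is. We perform a sweep in which $\tau_v$ is the first slot that is free for $v$. A node without a free slot chooses no slot. Priorities are arbitrary.
\end{enumerate}
After the last iteration, all undecided nodes send a message, and those that receive none join $S$.

\paragraph{Analysis}
No slot is free for two adjacent nodes, so every candidate joins $S$. In particular,
\begin{equation}\label{eq:once}
\text{a node that has a slot is decided once that slot has been processed.}\tag{$*$}
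\end{equation}
Consequently, if slot $t$ is free for a node that is still undecided when $t$ is reached, then $t$ is its first free slot. The sweep thus has the following effect: in each slot $t$, the nodes that join $S$ are exactly the undecided nodes for which $t$ is free. This also shows that, given $G'$, the residual graph before slot $t$ depends only on the marks of earlier slots.

\begin{lemma}\label{lem:halve}
If $G'$ has maximum degree at most $\Delta$, then with high probability the residual graph after the iteration has maximum degree at most $\Delta/2$.
\end{lemma}

\begin{proof}
Condition on the marks before slot $t$, and let $v$ be an undecided node with more than $\Delta/2$ undecided neighbors. For each such neighbor $u$, consider the event that $u$ is the only node marked in slot $t$ among the at most $2\Delta$ nodes adjacent to $u$ or $v$ in $G'$. It has probability at least $p(1-2\Delta p)=1/(8\Delta)$. When it occurs, $t$ is free for $u$, so $u$ joins $S$. These events are disjoint, so $v$ becomes decided with probability at least $1/16$.

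Degrees in the residual graph never grow. Hence the probability that $v$ is undecided and has more than $\Delta/2$ undecided neighbors after all $T$ slots is at most $(15/16)^T$. A union bound over $v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
By Lemma~\ref{lem:halve}, with high probability the residual graph has maximum degree less than $1$ after the last iteration. All of its nodes then join $S$, which makes $S$ maximal. The final step preserves independence in every execution.

There are $O(\log D)$ iterations. In each, sending the $T=O(\log n)$ bits takes $O(1)$ rounds and the sweep takes $2T$ rounds. By Lemma~\ref{lem:sweep}, an iteration costs a node $O(1)$ energy if it has no slot, and $O(\log T)$ energy if it has one. By~\eqref{eq:once}, the second case happens at most once to each node. The energy complexity is thus $O(\log D+\log T)$.
\end{proof}

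\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\lceil(\log N)^{1/k}\rceil$, so that $2\le s\le T$ and $s^k\ge\log N$. Put $A=12sT$ and $D_i=A^2N^{1/s^i}$. The input graph has maximum degree at most $D_0$. For $i=0,\dots,k-1$, we apply Lemma~\ref{lem:reduce} with $D=D_i$. Since
\[
A\cdot D_i^{1/s}=A^{1+2/s}N^{1/s^{i+1}}\le D_{i+1},
\]
with high probability the residual graph ends up with maximum degree at most $D_k\le2A^2=O(\log^4n)$. We then apply Lemma~\ref{lem:finish} with $D=D_k$. The set $S$ is always independent, and it is maximal with high probability.

The energy complexity is $k\cdot O(\log\log n)+O(\log\log n)$. The time complexity is $O(ks\log n)+O(\log n\cdot\log\log n)$. Its first term dominates, because $ks\ge k\log s\ge\log\log N$. As $s\le2(\log N)^{1/k}$, the time complexity is $O(k\log^{1+1/k}n)$.
\end{proof}

\section{Conclusion and Open Problems}

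Both main theorems of~\cite{GP23} are special cases of one trade-off, obtained from two ways of choosing the slots of a sweep. Ghaffari and Portmann also extend their algorithms to have constant node-averaged energy; we have not treated that extension here.

Their question of whether time $O(\log n)$ and energy $O(\log\log n)$ can be achieved together is not settled by our argument. A first step would be time $O(\log n\cdot\log\log n)$ with energy $O(\log\log n)$. Lemma~\ref{lem:finish} achieves this for polylogarithmic degrees. The obstacle lies in Phase~I, where an unlucky node can pay for a slot in each of the $k$ sweeps.

\end{document}
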